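\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eu}{\mathbf{h}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\rH}{\overline{\mathsf{H}}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Irr}{\mathsf{Irr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cont}{cont}

\begin{document}

\title{Linked characters and the smoothness of centres of rational Cherednik algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

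\begin{abstract}
In this article we give a short proof of Bellamy and Martino's classification of the pseudo-reflection groups whose rational Cherednik algebra, at $t=1$ and in positive characteristic, can have a smooth centre. Using a Koszul complex, we read off the blocks of the restricted algebra from the character table, for every group and every parameter. We then show that the centre is smooth exactly when these blocks are singletons. The classification follows without any computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $k$ be an algebraically closed field of characteristic $p>0$, let $V$ be a $k$-vector space of dimension $n$, and let $W\subset GL(V)$ be a finite group generated by its set $\mcS$ of pseudo-reflections. We assume that $p\nmid |W|$. Each conjugation invariant function $\bc:\mcS\to k$ determines a rational Cherednik algebra $\sH_{\bc}(W)$ at $t=1$, in the sense of Etingof and Ginzburg \cite{EG}. This algebra is a finite module over its centre $Z_{\bc}(W)$, and Brown and Changtong \cite{BC} asked when the centre is smooth. Our aim is to give a simple proof of the following answer, due to Bellamy and Martino \cite{BM}. We count the symmetric group, in its irreducible reflection representation, as $G(1,1,n)$.\label{ss:main}

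\begin{thm}
If every irreducible factor of $W$ is of type $G(m,1,n)$ or $G_4$, then $Z_{\bc}(W)$ is smooth for all $\bc$ outside a finite union of affine hyperplanes. Otherwise $Z_{\bc}(W)$ is singular for every $\bc$.
\end{thm}

\subsection{}\label{ss:blocks} The proof rests on two statements which hold uniformly in $W$. The restricted rational Cherednik algebra $\rH_{\bc}(W)$ has its simple modules labelled by $\Irr W$, so its blocks partition this set. For $\lambda\in\Irr W$, write $\chi_\lambda$ for the (complex valued) Brauer character and $\bc_\lambda\in k$ for the scalar by which $\sum_{s\in\mcS}\bc(s)s$ acts on $\lambda$. For $r\in\Z$, put $\psi^r(w)=\chi_V(w^r)$.

\begin{defn}
Two distinct elements $\lambda,\mu$ of $\Irr W$ are \emph{linked} if
$$
\bc_\lambda-\bc_\mu\in\Fp\qquad\text{and}\qquad \langle\psi^r\chi_\lambda,\chi_\mu\rangle\neq0\ \text{ for some } r\in\Z .
$$
\end{defn}

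This relation is symmetric, because $\psi^{-r}$ is the complex conjugate of $\psi^r$.

\begin{thm}
The blocks of $\rH_{\bc}(W)$ are the classes of the equivalence relation on $\Irr W$ generated by linkage.
\end{thm}

\subsection{}\label{ss:smooth} Let $z$ be the number of scalar matrices in $W$. The second statement is the following.

\begin{thm}
The algebra $Z_{\bc}(W)$ is smooth if and only if no two elements of $\Irr W$ are linked. When this holds, $z^n\dim\lambda$ divides $|W|$ for every $\lambda\in\Irr W$.
\end{thm}

Theorem \ref{ss:main} thus becomes a question about characters of finite groups. The Murnaghan--Nakayama rule settles it for the infinite series. The divisibility condition excludes every exceptional group other than $G_4$, $G_{12}$ and $W(E_6)$, and for each of the last two we exhibit a linked pair. We also recover the explicit descriptions, given in \cite{BM}, of the smooth parameters and of the blocks for $G(m,1,n)$.

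\subsection{} Let us compare this with earlier work. In \cite{BM}, smoothness is obtained from central elements built out of Dunkl--Opdam operators, the block calculation of \cite{Ma}, and the completion isomorphisms of \cite{BE}. Singularity is obtained by deforming simple modules to $\bc=0$, applying Cartier's theorem, and invoking the study of fake degrees in \cite{Be}, which uses a computer for the exceptional groups. We need none of these steps. We do retain the general structure theory recalled in Section 2 and the Shephard--Todd classification.

Several of our tools come from elsewhere. The complex of \ref{ss:complex} and its homotopy formula are due to Dunkl, de Jeu and Opdam \cite{DJO}, \cite{DO}. Ciubotaru \cite{Ci} applied the corresponding Dirac operator to blocks at $t=0$. Lemma \ref{ss:mixed} is a variant of the argument behind Connes' periodicity sequence. The idea of dividing the graded character of a Verma module by that of its head is taken from \cite{Go} and \cite{Be}. Over $\C$ and at $t=0$, the equivalence between smoothness and singleton blocks is proved in \cite{BST}; the criterion in \cite{BM} involves the blocks of all parabolic subgroups. The passage to leading terms which ends \ref{ss:graded} is adapted from \cite{BM}, as is the treatment of $G_4$, credited there to Thiel. The combinatorics of \ref{ss:wreathblocks} parallels that of Lyle and Mathas \cite{LM} for cyclotomic Hecke algebras. We are not aware of an earlier source for Theorem \ref{ss:blocks}.

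\subsection{} Section 2 collects the background. Theorem \ref{ss:blocks} is proved in Section 3 and Theorem \ref{ss:smooth} in Section 4. Section 5 treats $G(m,1,n)$, and the classification is completed in Section 6.

\section{Rational Cherednik algebras}

\subsection{Definitions and notation}\label{ss:defs} Since $p\nmid|W|$, Brauer characters identify the representations of $W$ over $k$ with those over $\C$. In particular, $V$ lifts to a realisation of $W$ as a complex reflection group.

The algebra $\sH=\sH_{\bc}(W)$ is generated by $k[V]\rtimes W$ and $k[V^*]\rtimes W$, with their copies of $W$ identified, subject to
\begin{equation}\label{eq:rel}
[y,x]=x(y)-\sum_{s\in\mcS}\bc(s)\,\bigl(x-s(x)\bigr)(y)\,s,\qquad x\in V^*,\ y\in V.
\end{equation}
This is the normalisation of \cite[\S4]{BM}; the other usual ones rescale each $\bc(s)$ by a non-zero constant. The PBW theorem \cite[Theorem 1.3]{EG} says that $\sH\cong k[V]\otimes kW\otimes k[V^*]$. We grade $\sH$ by putting $V^*$, $W$ and $V$ in degrees $1$, $0$ and $-1$. If $\alpha_s\in V^*$ defines the reflecting hyperplane of $s$, then \eqref{eq:rel} and induction on the degree give
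\begin{equation}\label{eq:comm}
[y,g]=\partial_yg-\sum_{s\in\mcS}\bc(s)\,\alpha_s(y)\,\frac{g-s(g)}{\alpha_s}\,s,\qquad g\in k[V].
\end{equation}
Fix dual bases $x_a$ of $V^*$ and $y_a$ of $V$. The Euler element $\eu=\sum_ax_ay_a-\sum_s\bc(s)s$ satisfies $[\eu,x]=x$ for all $x\in V^*$.

\subsection{The centre}\label{ss:centre} By \eqref{eq:comm} and its counterpart for $k[V^*]$, the $p$th powers of elements of $k[V]^W$ and $k[V^*]^W$ are central. Those without constant term generate an ideal of finite codimension, and $\rH=\rH_{\bc}(W)$ is the quotient by this ideal. We use the following result of Brown and Changtong \cite[Theorem 1.4]{BC}; see also \cite[Theorem 3.1]{Ti}.

\begin{prop}
Every simple $\sH$-module has dimension at most $p^n|W|$. The centre is smooth if and only if all simple modules have dimension $p^n|W|$, that is, if and only if $\sH$ is an Azumaya algebra.
\end{prop}

\subsection{Graded modules}\label{ss:modules} Our graded modules have finite dimensional components and vanish in sufficiently negative degrees. We set $M[j]_i=M_{i-j}$ and $\ch M(w,t)=\sum_j\chi_{M_j}(w)t^j$. For $\lambda\in\Irr W$, with $V$ acting by zero, the Verma module is
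$$
\Delta(\lambda)=\sH\otimes_{k[V^*]\rtimes W}\lambda=k[V]\otimes\lambda,\qquad \ch\Delta(\lambda)(w,t)=\frac{\chi_\lambda(w)}{\det_{V^*}(1-tw)},
$$
the determinant being taken over $\C$. The element $\eu$ acts on $\Delta(\lambda)_j$ by $j-\bc_\lambda$. Let $L(\lambda)$ be the unique simple graded quotient of $\Delta(\lambda)$. By the general theory of algebras with a triangular decomposition \cite{HN} (compare \cite[\S4]{Go}), the $L(\lambda)$ are the distinct simple $\rH$-modules, and the baby Verma module $\rH\otimes_{\sH}\Delta(\lambda)$ has simple head $L(\lambda)$.

A simple $W$-submodule in the lowest degree of a graded module $M$ generates a quotient of some $\Delta(\nu)[i]$. Hence, by induction on $\sum_{j\le d}\dim M_j$, there is for each $d$ a finite filtration of $M$ in which every layer either is some $L(\nu)[i]$ with $i\le d$ or vanishes in degrees $\le d$. We call these $L(\nu)[i]$ the \emph{factors} of $M$. As $L(\nu)$ has lowest component $\nu$, the multiplicities $[M:L(\nu)[i]]$ depend only on $\ch M$.

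Let $\nabla(\lambda)$ be the span of the homogeneous elements of the coinduced module $\Hom_{k[V]\rtimes W}(\sH,\lambda)$, where $V^*$ acts on $\lambda$ by zero. Thus $\nabla(\lambda)_j=\Hom_k(S^jV,\lambda)$, and $V$ acts by the transpose of multiplication. The modules $\nabla(\lambda)$ and $\Delta(\lambda)$ have the same character, and hence the same factors. The vectors of $\nabla(\lambda)$ killed by $V$ are those of degree zero, so they generate a copy of $L(\lambda)$.

\section{Blocks}

\subsection{The Koszul complex}\label{ss:complex} Fix $\mu\in\Irr W$. For a graded module $M$ and an integer $d$, set
$$
C^i_d(M)=\Hom_W\bigl(\mu,\ M_{d-i}\otimes\Lambda^iV^*\bigr),\qquad 0\le i\le n .
$$
Let $\varepsilon_a$ be exterior multiplication by $x_a$ and let $\iota_a$ be contraction with $y_a$. The $W$-equivariant operators
$$
\partial=\sum_ay_a\otimes\varepsilon_a,\qquad\delta=\sum_ax_a\otimes\iota_a
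$$
define differentials on $C_d(M)$, of degrees $1$ and $-1$. The words \emph{cohomology} and \emph{acyclic} will always refer to $\partial$. The functor $C_d$ is exact, and $C_d(M[j])=C_{d-j}(M)$. For $d\geq1$, exactness of the usual Koszul complex shows that $\delta$ is exact on $C_d(\Delta(\lambda))$ and that $C_d(\nabla(\lambda))$ is acyclic.

\begin{lem}
On $C_d(\Delta(\lambda))$ we have $\partial\delta+\delta\partial=d-\bc_\lambda+\bc_\mu$.
\end{lem}

\begin{proof}
Expanding, we get $\partial\delta+\delta\partial=\sum_ax_ay_a\otimes1+\sum_{a,b}[y_a,x_b]\otimes\varepsilon_a\iota_b$. On $\Lambda^iV^*$ we have $\sum_a\varepsilon_a\iota_a=i$. For a pseudo-reflection $s$ we also have $\sum_{a,b}(x_b-s(x_b))(y_a)\,\varepsilon_a\iota_b=1-s$, as one sees in an eigenbasis of $s$. Therefore \eqref{eq:rel} gives
$$
\partial\delta+\delta\partial=\eu\otimes1+i+\sum_s\bc(s)\,s\otimes s .
$$
The three terms act on $C^i_d(\Delta(\lambda))$ by $d-i-\bc_\lambda$, $i$ and $\bc_\mu$.
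\end{proof}

\subsection{}\label{ss:mixed} When this scalar is zero, we appeal to a fact from linear algebra.

\begin{lem}
Let $C=\bigoplus_{i=0}^nC^i$ be finite dimensional, with anticommuting differentials $\partial$ and $\delta$ of degrees $1$ and $-1$. If $\delta$ is exact and $H^i(C)=0$ for $i\ge2$, then
$$
\dim H^0(C)=\sum_i(-1)^{i-1}\,i\,\dim C^i .
$$
\end{lem}

\begin{proof}
The kernel $K$ of $\delta$ is a subcomplex for $\partial$, and $\delta$ gives exact sequences $0\to K^i\to C^i\to K^{i-1}\to0$. These yield exact sequences $H^i(C)\to H^{i-1}(K)\to H^{i+1}(K)$. So $H^j(K)$ embeds in $H^{j+2}(K)$ for every $j\ge1$, and is therefore zero. Since $K^0=C^0$, we obtain $\dim H^0(C)=\dim H^0(K)=\sum_i(-1)^i\dim K^i$. This equals the stated sum, because $\dim C^i=\dim K^i+\dim K^{i-1}$.
\end{proof}

\subsection{}\label{ss:first} We can now compute the first factor of a Verma module to fall outside a given set of labels.

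\begin{prop}
Let $B\subset\Irr W$ and $d\ge1$. Suppose that $[\Delta(\lambda):L(\mu)[j]]=0$ whenever $\lambda\in B$, $\mu\notin B$ and $j<d$. Then, for $\lambda\in B$ and $\mu\notin B$,
$$
[\Delta(\lambda):L(\mu)[d]]=\begin{cases}\langle\psi^{-d}\chi_\lambda,\chi_\mu\rangle&\text{if }\bc_\lambda-\bc_\mu=d\text{ in }k,\\ 0&\text{otherwise.}\end{cases}
$$
\end{prop}

\begin{proof}
Fix $\mu\notin B$. For $\lambda\in B$, consider the exact sequences
$$
0\to R\to\Delta(\lambda)\to L(\lambda)\to0,\qquad 0\to L(\lambda)\to\nabla(\lambda)\to Q\to0 .
$$
The modules $R$ and $Q$ have the same factors $L(\nu)[i]$. All of these have $i\ge1$, and $\nu\in B$ if $i<d$.

We first show, by induction on $j<d$, that $C_j(L(\lambda))$ is acyclic for all $\lambda\in B$. For $j\le0$ it is zero, as $\mu\ne\lambda$. For $0<j<d$, the complex $C_j(Q)$ is filtered by complexes $C_{j-i}(L(\nu))$ with $\nu\in B$ and $i\ge1$, so it is acyclic. Since $C_j(\nabla(\lambda))$ is acyclic, so is $C_j(L(\lambda))$.

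It follows that the only factors contributing cohomology to $C_d(R)$ and $C_d(Q)$ are the $L(\nu)[d]$. Each contributes $\Hom_W(\mu,\nu)$, in degree zero. Thus both complexes have cohomology only in degree zero, of dimension $N=[\Delta(\lambda):L(\mu)[d]]$. By the second exact sequence, $C_d(L(\lambda))$ has cohomology only in degree one. By the first, $C=C_d(\Delta(\lambda))$ has $\dim H^0(C)=N$ and $H^i(C)=0$ for $i\ge2$.

If $\bc_\lambda-\bc_\mu\ne d$, then $C$ is acyclic by Lemma \ref{ss:complex}, and $N=0$. Otherwise Lemma \ref{ss:mixed} applies to $C$. Its right hand side is $\langle\psi^{-d}\chi_\lambda,\chi_\mu\rangle$, by Newton's identity
\[
\sum_i(-1)^{i-1}\,i\,\chi_{S^{d-i}V^*}(w)\,\chi_{\Lambda^iV^*}(w)=\chi_{V^*}(w^d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss:blocks}]
Call $B\subset\Irr W$ \emph{closed} if, for every $\lambda\in B$, all factors of $\Delta(\lambda)$ have their labels in $B$. By the proposition and induction on $d$, this happens if and only if $\langle\psi^{-d}\chi_\lambda,\chi_\mu\rangle=0$ for all $\lambda\in B$, $\mu\notin B$ and $d\ge1$ with $\bc_\lambda-\bc_\mu=d$. Now $\psi^{-d}$ depends only on $d$ modulo $|W|$, and the residues of $d$ modulo $p$ and modulo $|W|$ can be chosen independently. So the closed sets are exactly the unions of linkage classes.

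Every block is closed, since $\Delta(\lambda)$ is filtered by shifts of the indecomposable baby Verma module. It remains to show that two simple $\rH$-modules with a non-split extension have labels in the same linkage class. As $\rH$ is graded and finite dimensional, we may take the extension to be a graded one, $0\to L(\mu)[j]\to E\to L(\lambda)\to0$. If $j\ge0$, a $W$-equivariant lift $\lambda\to E_0$ induces a map $\Delta(\lambda)\to E$. If $j<0$, the projection $E\to E_j=\mu$ induces a map $E\to\nabla(\mu)[j]$. Because $E$ does not split, the former map is surjective and the latter is injective. Hence one of $\lambda,\mu$ labels a factor of the Verma module of the other. Linkage classes are closed, so we are done.
\end{proof}

\section{Smoothness of centres}

\subsection{Singleton blocks}\label{ss:singleton} One calculation gives both the dimension of $L(\lambda)$ and the divisibility condition.

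\begin{lem}
If $\{\lambda\}$ is a block, then $\dim L(\lambda)=p^n|W|$ and $z^n\dim\lambda$ divides $|W|$.
\end{lem}

\begin{proof}
Every factor of $\Delta(\lambda)$ is a shift $L(\lambda)[j]$. Comparing the eigenvalues of $\eu$ in degrees $0$ and $j$ shows that $p\mid j$. Doing the same with a scalar matrix of order $z$ in $W$ shows that $z\mid j$. So $\ch\Delta(\lambda)$ is the product of $\ch L(\lambda)$ with a series in $\Z[[t^{pz}]]$ of constant term $1$. If $f$ is the inverse of this series, then
$$
\ch L(\lambda)(w,t)=\frac{f(t)\,\chi_\lambda(w)}{\det_{V^*}(1-tw)} .
$$
Taking $w=1$, we see that $f$ is a polynomial vanishing to order at least $n$ at $t=1$. As $f\in\Z[t^{pz}]$, we can write $f=(1-t^{pz})^nq$ with $q\in\Z[t]$. Now let $t\to1$. For $w=1$ we get
$$
\dim L(\lambda)=(pz)^n\,q(1)\dim\lambda .
$$
For $w\ne1$ the denominator vanishes to order less than $n$, so the Brauer character of $L(\lambda)$ is zero at $w$. Thus $L(\lambda)$ is a multiple of the regular representation. Its dimension is divisible by both $p^n$ and $|W|$, and so equals $p^n|W|$ by Proposition \ref{ss:centre}. Finally, $|W|=z^nq(1)\dim\lambda$.
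\end{proof}

\subsection{Reduction to graded modules}\label{ss:graded} For $f\in k[V]^W$ there is a well-known automorphism $\tau_f$ of $\sH$ which fixes $k[V]\rtimes W$ and sends $y\in V$ to $y+\partial_yf$. The only relation that needs checking is the commutativity of the elements $y+\partial_yf$. Write $y'-s(y')=\alpha_s(y')v_s$ with $v_s\in V$. Then $g=\partial_{y'}f$ satisfies $g-s(g)=\alpha_s(y')\partial_{v_s}f$, so \eqref{eq:comm} shows that $[y,\partial_{y'}f]$ is symmetric in $y$ and $y'$, as required.

\begin{prop}
If $\sH$ has a non-zero module of dimension $N<\infty$, then it has a non-zero graded module of dimension at most $N$.
\end{prop}

\begin{proof}
Call a point of $V$, respectively $V^*$, a \emph{weight} if it is a joint eigenvalue of $k[V]$, respectively $k[V^*]$, on some $\sH$-module of dimension at most $N$. The \emph{rank} of a point $b$ is the dimension of the fixed space of its stabiliser $W_b$; this dimension is the same in $V$ and in $V^*$. Choose a weight $b$ of maximal rank $r$. The relations of $\sH$ are symmetric under $(x,y)\mapsto(-y,x)$, so we may assume that $b\in V$. We will show that $0\in V^*$ is a weight.

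Let $M$ be a simple module of dimension at most $N$ in which $b$ occurs. The $p$th powers of invariants act on $M$ by scalars, so all eigenvalues of $k[V]$ on $M$ lie in $Wb$. Choose $f_1,\dots,f_r\in k[V]^W$ whose differentials at $b$ form a basis of $(V^*)^{W_b}$. To do so, average polynomials which have the desired differentials at $b$ and zero differential on the rest of $Wb$. By invariance, the $df_i$ are linearly independent at every point of $Wb$.

Make $\widetilde M=k[u_1,\dots,u_r]\otimes M$ into a $k[V^*]$-module by letting $y\in V$ act as $y+\sum_iu_i\partial_yf_i$. Specialising the $u_i$ to scalars gives the twist of $M$ by $\tau_f$, where $f=\sum_iu_if_i$. Filter $\widetilde M$ by degree in the $u_i$. On the associated graded module, $y$ acts as $\sum_iu_i\partial_yf_i$. A composition series of the $k[V]$-module $M$ filters this graded module by copies of $k[u_1,\dots,u_r]$, on each of which $y$ is multiplication by $\sum_iu_i\,\partial_yf_i(b')$ for some $b'\in Wb$. Every linear form in the $u_i$ arises from some $y$, so these copies are cyclic $k[V^*]$-modules of Krull dimension $r$. Therefore $\widetilde M$ is finitely generated over $k[V^*]$, and its support $\Sigma\subset V^*$ is closed, non-empty and of dimension $r$.

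The fibre of $\widetilde M$ at $a\in\Sigma$ is non-zero and finite dimensional, so it has a non-zero quotient on which the $u_i$ act by scalars. Hence $a$ is an eigenvalue on some twist of $M$, and so is a weight. By the maximality of $r$, the set $\Sigma$ is covered by finitely many subspaces $(V^*)^{W_a}$ of dimension at most $r$. Being closed of dimension $r$, it contains one of them. Thus $0\in\Sigma$.

Some module of dimension at most $N$ therefore has a non-zero vector killed by $V$. Such vectors form a $W$-submodule, so the module receives a non-zero map from some $\Delta(\lambda)$. The kernel has codimension between $1$ and $N$. The top degree components of its elements span a graded submodule of $\Delta(\lambda)$ of the same codimension, and we take the quotient by this submodule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss:smooth}]
If $Z_{\bc}(W)$ is smooth, then $\sH$ is Azumaya. Distinct simple modules then have distinct central characters, so the blocks of $\rH$ are singletons. By Theorem \ref{ss:blocks}, there are no linked pairs.

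Conversely, if there are no linked pairs, then all blocks are singletons. Lemma \ref{ss:singleton} gives the divisibility statement. It also shows that every non-zero graded module has dimension at least $p^n|W|$. By the proposition, the same is true of every simple module, and $Z_{\bc}(W)$ is smooth by Proposition \ref{ss:centre}.
\end{proof}

\section{Smoothness and blocks for $G(m,1,n)$}

\subsection{Rim hooks}\label{ss:moves} In this section $W=G(m,1,n)$ acts on $V=k^n$ by monomial matrices. Note that $p>n$. The simple $W$-modules are labelled by the multipartitions $\bl=(\lambda^0,\dots,\lambda^{m-1})$ of $n$, whose positions we read modulo $m$. The \emph{colour} of a cycle of a monomial matrix is the product of its non-zero entries. Suppose that $w$ has a cycle of length $\ell$ and colour $\zeta$, and let $w'\in G(m,1,n-\ell)$ be the rest of $w$. The Murnaghan--Nakayama rule \cite[\S4]{St} states that
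$$
\chi_{\bl}(w)=\sum_{i}\zeta^i\sum_{\rho}(-1)^{\mathrm{ht}(\rho)}\chi_{\bl\setminus\rho}(w'),
$$
where $\rho$ runs over the removable rim hooks of length $\ell$ in $\lambda^i$, and $\mathrm{ht}(\rho)+1$ is the number of rows of $\rho$.

A \emph{move of type $(\ell,i,j)$} removes a rim hook $\rho$ of length $\ell$ in position $i$ and then adds a rim hook $\rho'$ of length $\ell$ in position $j$. Its \emph{sign} is $(-1)^{\mathrm{ht}(\rho)+\mathrm{ht}(\rho')}$, which is $+1$ when $\ell=1$.

\begin{lem}
For $r\ge1$, the number $\langle\psi^r\chi_{\bl},\chi_{\bmu}\rangle$ is the sum of the signs of the moves from $\bl$ to $\bmu$ which have type $(\ell,i,i+r/\ell)$ for some $i$ and some $\ell\mid r$.
\end{lem}

\begin{proof}
A cycle of length $\ell$ and colour $\zeta$ contributes $\ell\zeta^{r/\ell}$ to $\psi^r(w)$ if $\ell\mid r$, and nothing otherwise. There are $|W|/(\ell m\,|G(m,1,n-\ell)|)$ such cycles. Write the inner product as a sum over pairs consisting of a cycle and an element $w'$, and apply the rule above to both characters. By orthogonality for $G(m,1,n-\ell)$, a move of type $(\ell,i,j)$ with $\ell\mid r$ contributes its sign times $\frac1m\sum_\zeta\zeta^{r/\ell+i-j}$. This factor is $1$ if $j\equiv i+r/\ell$, and $0$ otherwise.
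\end{proof}

\subsection{Smooth parameters}\label{ss:wreath} Let $\eta$ be a primitive $m$th root of unity. Write $\kappa$ for the value of $\bc$ on the non-diagonal reflections (put $\kappa=0$ if $n=1$), and $c_l$ for its value on the diagonal reflections of determinant $\eta^l$. It is standard that the corresponding class sums act on $\bl$, in characteristic zero and hence over $k$, by
\begin{equation}\label{eq:central}
m\sum_{b\in\bl}\cont(b)\qquad\text{and}\qquad\sum_i|\lambda^i|\,\eta^{il}.
\end{equation}
Here the content of a box is its column number minus its row number. Put $a_i=\frac1m\sum_{l=1}^{m-1}c_l(1-\eta^{il})$. Then $a_0=0$, and passing from $c_1,\dots,c_{m-1}$ to $a_1,\dots,a_{m-1}$ is a linear change of coordinates. We have
\begin{equation}\label{eq:euler}
\bc_{\bl}=n\sum_lc_l-m\sum_i\sum_{b\in\lambda^i}\bigl(a_i-\kappa\cont(b)\bigr).
\end{equation}
The contents of a rim hook are consecutive integers. Consider a move of type $(\ell,i,j)$ from $\bl$ to $\bmu$, and let $u$ and $v$ be the least contents of the hooks removed and added. Then
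\begin{equation}\label{eq:diff}
\bc_{\bmu}-\bc_{\bl}=m\ell\,\bigl(a_i-a_j-(u-v)\kappa\bigr),\qquad\text{with } m\ell\in\Fp^\times .
\end{equation}

\begin{cor}
For $n\ge2$, the algebra $Z_{\bc}(G(m,1,n))$ is smooth if and only if
$$
\kappa\notin\Fp\qquad\text{and}\qquad a_i-a_j-C\kappa\notin\Fp\ \text{ for all } i\ne j \text{ and all integers } |C|\le n-1 .
$$
For $n=1$ the same holds with the first condition omitted.
\end{cor}

\begin{proof}
We apply Theorem \ref{ss:smooth}. By Lemma \ref{ss:moves}, linked multipartitions differ by a move for which \eqref{eq:diff} lies in $\Fp$. The least content of a rim hook of length $\ell$ added to a partition $\nu$ lies between $1-\ell-\nu'_1$ and $\nu_1$, where $\nu'$ is the transpose. Apply this to the intermediate multipartition, which has size $n-\ell$. If $i\ne j$, we get $|u-v|\le n-1$, so the second condition fails. If $i=j$, we get $|u-v|\le n<p$. In this case $u\ne v$ and $n\geq 2$, because $\bl\ne\bmu$, and so $\kappa\in\Fp$.

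Conversely, we note that
\begin{equation}\label{eq:nonzero}
\text{a move from $\bl$ to $\bmu$ with $i\ne j$ or $\ell=1$ gives $\langle\psi^r\chi_{\bl},\chi_{\bmu}\rangle\ne0$ for some $r$.}
\end{equation}
Indeed, if $i\ne j$, it is the only move from $\bl$ to $\bmu$, and we choose $r$ with $r/\ell\equiv j-i$. If $i=j$ and $\ell=1$, take $r=m$; the sizes of the components are unchanged, so only moves of length one contribute. Now if $\kappa\in\Fp$ and $n\geq2$, then $(n)$ and $(n-1,1)$, both in position $0$, are linked. If $a_i-a_j-C\kappa\in\Fp$, we may assume $C\ge0$ by exchanging $i$ and $j$. Then $(n)$ in position $i$ is linked to $(n-C,1^C)$ in position $j$.
\end{proof}

\subsection{Blocks}\label{ss:wreathblocks} Although the classification does not need it, we also deduce the block theorem of \cite[1.2]{BM}. Define the \emph{residue} of a box $b\in\lambda^i$ to be the class of $a_i-\kappa\cont(b)$ in $k/\Fp$. In the notation of \cite{BM}, $a_i=H_1+\dots+H_i$, and residues are recorded through the isomorphism $k/\Fp\to k$, $a\mapsto a^p-a$.

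\begin{cor}
Two multipartitions lie in the same block if and only if they have the same multiset of residues.
\end{cor}

\begin{proof}
By Lemma \ref{ss:moves} and \eqref{eq:diff}, linked multipartitions have the same residues. For the converse, by \eqref{eq:euler}, it suffices to join $\bl$ to $\bmu$ by residue preserving moves of the kind in \eqref{eq:nonzero}. Group the positions according to the class of $a_i$ modulo $\Fp+\Fp\kappa$. Different groups have no residues in common, so we treat one group at a time. If $\kappa\in\Fp$, all boxes in the group have the same residue, and we move them one by one into the first row of one fixed position.

Suppose that $\kappa\notin\Fp$. There are $p>n$ possible residues in the group, so one of them, say $\alpha$, does not occur. Write $a_i\equiv\alpha-\kappa e_i$ with $0\le e_i<p$. In a non-empty component, the integers $e_i+\cont(b)$ form an interval which contains $e_i$ and no multiple of $p$. So they lie in $\{1,\dots,p-1\}$, and their multiset is the same for $\bl$ and $\bmu$.

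Encode $\bl$ by the $0$--$1$ matrix, with columns $1,\dots,p$, whose row $i$ records membership of the set $\{e_i+\lambda^i_t-t+1: t\ge1\}$. Adding a box with $e_i+\cont(b)=u$ shifts a $1$ from column $u$ to column $u+1$. Hence the matrices of $\bl$ and $\bmu$ have the same row and column sums. By Ryser's theorem \cite{Ry}, two such matrices are joined by a sequence of interchanges of submatrices $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)\leftrightarrow\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. An interchange in columns $u$ and $u+\ell$ is a move between two different positions, and on both of its hooks the shifted contents are $u,\dots,u+\ell-1$. It therefore preserves residues.
\end{proof}

\section{The classification}

\subsection{} We now prove Theorem \ref{ss:main}. For a product $W_1\times W_2$ acting on $V_1\oplus V_2$, both $\psi^r$ and $\bc_\lambda$ are additive. So two simple modules are linked if and only if they agree in one factor and are linked in the other. By Theorem \ref{ss:smooth}, we may therefore ignore trivial summands of $V$ and assume that $W$ is irreducible. We go through the Shephard--Todd list, referring to \cite{LT} for the orders, centres and structure of the groups.

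Call a pair $\lambda\ne\mu$ \emph{permanent} if $\chi_\lambda/\chi_\lambda(1)$ and $\chi_\mu/\chi_\mu(1)$ agree on $\mcS$ and $\langle\psi^r\chi_\lambda,\chi_\mu\rangle\ne0$ for some $r$. Such a pair has $\bc_\lambda=\bc_\mu$ for all $\bc$. Thus $Z_{\bc}(W)$ is singular for every $\bc$ as soon as $W$ has a permanent pair, or a character degree which does not divide $|W|/z^n$. Both conditions can be checked over $\C$.

\subsection{The groups $G(m,1,n)$ and $G_4$} Corollary \ref{ss:wreath} deals with $G(m,1,n)$. For $G_4$ we have $p\geq5$. On a reflection $s$, whose class has four elements, the seven ratios $\chi_\lambda(s)/\chi_\lambda(1)$ are $0$, $\omega^i$ and $-\omega^i/2$, where $\omega$ is a primitive cube root of unity and $i=0,1,2$. They remain distinct in $k$, since cubing $\omega^i=-\omega^j/2$ would give $9=0$. So for $\lambda\ne\mu$ the linear form $\bc\mapsto\bc_\lambda-\bc_\mu$ is non-zero. Outside the finitely many hyperplanes on which one of these forms takes a value in $\Fp$, there are no linked pairs and the centre is smooth.

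\subsection{The groups $G(m,d,n)$} Let $W=G(m,d,n)$ with $d>1$ and $n\ge2$, and put $e=m/d$. We leave out $G(2,2,2)$, which is reducible, and $G(3,3,2)\cong S_3$, $G(4,4,2)\cong G(2,1,2)$ and $G(2,2,3)\cong S_4$. We show that all the remaining groups have a permanent pair. Define $\bl$ and $\bmu$ by listing their non-empty components:
$$
\begin{array}{l|l|l}
&\bl&\bmu\\ \hline
m\ge3&\lambda^0=(n-1),\ \lambda^1=(1)&\mu^0=(n-1),\ \mu^{1+e}=(1)\\
m=2,\ n\ge4&\lambda^0=(n-2,2)&\mu^0=(n-2,1),\ \mu^1=(1)
\end{array}
$$
In the first line $1+e<m$. In both lines, $\bmu$ comes from $\bl$ by moving one box forward $e$ positions without changing its content. A diagonal reflection of $W$ has determinant $\eta^l$ with $d\mid l$. So \eqref{eq:central} shows that the normalised characters of $\bl$ and $\bmu$ agree on all reflections of $W$.

The $d$ characters of the cyclic group $G(m,1,n)/W$ act on multipartitions by shifting positions through multiples of $e$. The $2d$ shifts of $\bl$ and $\bmu$ are distinct. For $n\ge3$ this is clear from the position of the largest component. For $n=2$ we must compare the translates of $\{0,1\}$ and $\{0,1+e\}$ in $\Z/m\Z$. If $e>1$, each has exactly one element divisible by $e$, which determines the shift. If $e=1$, they are distinct because $m\ge5$. By Clifford theory, $\bl$ and $\bmu$ restrict to distinct simple $W$-modules, and
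$$
\langle\psi^e\chi_{\bl},\chi_{\bmu}\rangle_W=\sum_{\bmu'}\langle\psi^e\chi_{\bl},\chi_{\bmu'}\rangle_{G(m,1,n)},
$$
where $\bmu'$ runs over the shifts of $\bmu$. Each $\bmu'$ has as many boxes as $\bl$ in each class of positions modulo $e$. So a move of type $(\ell,i,i+e/\ell)$ from $\bl$ to $\bmu'$ must have $\ell=1$, and its sign is $+1$. There is such a move to $\bmu$. By Lemma \ref{ss:moves} the sum is positive, and the pair is permanent.

\subsection{Exceptional groups of rank two} We will use Gallagher's theorem \cite[Corollary 6.17]{Is}: if a representation of $W$ is irreducible on a normal subgroup $N$, then its tensor product with any irreducible representation of $W/N$ is irreducible.

Up to scalars, each of $G_4,\dots,G_{22}$ is a binary tetrahedral, octahedral or icosahedral group $\Gamma\subset SL_2(\C)$. Accordingly $|W|/z=12$, $24$ or $60$. The group $W$ contains the commutator subgroup of $\Gamma$, which contains $-1$, so $z\ge2$. In the three cases, $S^jV$ is irreducible for $j\le2$, $3$ and $5$ respectively. If every character degree divides $|W|/z^2$, it follows that
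$$
6z\mid12,\qquad 12z\mid24\qquad\text{or}\qquad60z\mid60,
$$
respectively. This leaves only the tetrahedral group of order $24$, which is $G_4$, and the octahedral group of order $48$, which is $G_{12}$.

The group $G_{12}\cong GL_2(\mathbb{F}_3)$ has a normal quaternion subgroup, on which $V$ is irreducible. The quotient is $S_3$, and reflections map to transpositions. Let $\lambda$ be the two-dimensional simple module of this quotient. Then $\mu=V\otimes\lambda$ is simple, and both characters vanish on reflections. So the pair is permanent, with $r=1$.

\subsection{Exceptional groups of higher rank} For each of $G_{23},\dots,G_{37}$ other than $G_{35}=W(E_6)$, the table gives an integer $D$ which divides a character degree of $W$ and does not divide $|W|/z^n$.
$$
\begin{array}{c|ccccl}
W&n&z&|W|/z^n&D&\text{source}\\ \hline
G_{23}&3&2&15&4&H_3\\
G_{24}&3&2&42&8&PSL_2(7)\\
G_{25}&3&3&24&9&\text{see below}\\
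G_{26}&3&6&6&9&\text{see below}\\
G_{27}&3&6&10&3&V\\
G_{28}&4&2&72&16&F_4\\
G_{29}&4&4&30&4&V
\end{array}
\qquad
\begin{array}{c|ccccl}
W&n&z&|W|/z^n&D&\text{source}\\ \hline
G_{30}&4&2&900&16&H_4\\
G_{31}&4&4&180&8&\mathrm{Alt}_6\\
G_{32}&4&6&120&64&PSU_4(2)\\
G_{33}&5&2&1620&64&PSU_4(2)\\
G_{34}&6&6&840&729&PSU_4(3)\\
G_{36}&7&2&2^3\cdot2835&512&E_7\\
G_{37}&8&2&2^6\cdot42525&4096&E_8
\end{array}
$$
Where the source is $V$, we have $D=\dim V$. Where it is a Coxeter type, $W$ is that Coxeter group and $D$ is one of its character degrees \cite[Appendix C]{GP}. Where it is a simple group, that group is a composition factor of $W$ and has an irreducible character of degree $D$ \cite{At}; by Clifford's theorem, $D$ then divides a character degree of $W$. The group $G_{25}$ has a non-abelian normal subgroup of order $27$, on which $V$ is irreducible, with quotient $SL_2(\mathbb{F}_3)$. This quotient has an irreducible character of degree $3$, so Gallagher's theorem gives one of degree $9$ for $G_{25}$, and hence for $G_{26}\cong G_{25}\times\{\pm1\}$.

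Finally, let $W=W(E_6)$, of order $51840$. It has a unique simple module $\lambda$ of dimension $10$. By uniqueness, $\lambda$ is unchanged on tensoring with the sign character, so $\chi_\lambda$ vanishes on reflections. According to the character table \cite{Fr}, the classes on which $\chi_V\chi_\lambda$ is non-zero are as follows.
$$
\begin{array}{c|rrrrrrrrr}
\text{class size}&1&45&270&80&240&540&720&2160&4320\\ \hline
\chi_V&6&-2&2&-3&3&2&1&-1&-1\\
\chi_\lambda&10&-6&2&1&-2&2&-3&2&-1
\end{array}
$$
This gives $\sum_w\chi_V(w)^2\chi_\lambda(w)^2=51840$, so $\mu=V\otimes\lambda$ is simple. As for $G_{12}$, the pair $\lambda,\mu$ is permanent. This completes the proof of Theorem \ref{ss:main}. \qed

\end{document}
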